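\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathscr H}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\blam}{{\boldsymbol\lambda}}
\newcommand{\bi}{\mathbf i}
\newcommand{\w}{\mathbf w}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbin}[2]{\genfrac[]{0pt}{}{#1}{#2}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}

\newcounter{main}
\theoremstyle{plain}
\newtheorem{Theorem}[main]{Theorem}
\renewcommand{\themain}{\Alph{main}}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
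\newtheorem{Remark}[equation]{Remark}

\title[Hecke algebras of type $G(r,p,n)$ in characteristic dividing $p$]
{Decomposition numbers of cyclotomic Hecke algebras of type $G(r,p,n)$
in characteristic dividing $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the simple modules of the cyclotomic Hecke algebras of type
$G(r,p,n)$ over a field whose characteristic $\ell$ divides $p$. When $p$ is a
power of $\ell$ we express all of their decomposition numbers, including the
splittable ones, through the values at roots of unity of the graded
decomposition numbers of type $G(r,1,n)$. This covers the Iwahori--Hecke
algebras of type $D_n$ in characteristic $2$. The same method determines the
$2$-modular decomposition matrices of the alternating groups from the graded
decomposition matrices of the symmetric groups.
\end{abstract}

\maketitle

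\section{Introduction}

The cyclotomic Hecke algebras of Brou\'e and Malle~\cite{BM} deform the group
algebras of the complex reflection groups. In type $G(r,1,n)$ they are the
Ariki--Koike algebras $\HH_{r,n}$, whose decomposition numbers in characteristic
zero are given by canonical bases~\cite{Ar2}. Over every field these algebras
carry the $\Z$-grading of Brundan--Kleshchev and Rouquier~\cite{BK1,Rou}, so
their decomposition numbers are the values at $v=1$ of Laurent polynomials, the
\textit{graded decomposition numbers}.

The rest of the infinite series consists of the subalgebras $\HH_{r,p,n}$ of
index $p$ in $\HH_{r,n}$. When an ordinary and a modular simple module both
break up on restriction, Clifford theory does not say how their decomposition
number is shared among the pieces. Hu and Mathas~\cite{HM1} isolated this
difficulty by reducing everything to the \textit{splittable} decomposition
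numbers. Extending work of Hu in type $D$~\cite{Hu2}, they later computed these
numbers under a separation condition on the parameters~\cite{HM2}. Their answer
is exact in characteristic zero and is otherwise a congruence modulo the
characteristic. The simple modules were classified by Genet and Jacon and by
Hu~\cite{GJ,Hu1}, and the graded theory was developed by Rostam~\cite{Ros} and
by Hu, Mathas and Rostam~\cite{HMR}.

This body of work uses a primitive $p$th root of unity in the ground field. It
therefore excludes the characteristics dividing $p$, and in particular type
$D_n$ in characteristic~$2$. The classical instance of the same difficulty is
the alternating group $\Alt_n$ in characteristic~$2$. There Benson~\cite{Ben}
found the simple modules in 1988, but we know of no general determination of
the splittable decomposition numbers from data for the symmetric group. We show
that in these cases the missing information is contained in the $\Z$-grading.

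Let $K$ be an algebraically closed field of characteristic $\ell>0$. Let $r=pt$
and write $p=mp'$, where $m$ is a power of $\ell$ and $\ell\nmid p'$. The
algebras $\HH_{r,p,n}\subseteq\HH_{r,n}$ depend on parameters
$q,Q_1,\dots,Q_t\in K^\times$. We assume only that $q\ne1$; for $q=1$ see
Remark~\ref{qone}. Let $\sigma$ be the automorphism of $\HH_{r,n}$ which
multiplies $T_0$ by a primitive $p'$th root of unity. Every simple
$\HH_{r,n}$-module is obtained from the $\HH_{r,0}$-module $K$ by applying
crystal operators $\tilde f_i$, for $i\in K^\times$. Our first result describes
the simple $\HH_{r,p,n}$-modules in these terms.

\begin{Theorem}\label{A}
The restriction of a simple $\HH_{r,n}$-module $D$ to $\HH_{r,p,n}$ is a direct
sum of $p_D$ pairwise non-isomorphic simple modules, where the divisor $p_D$ of
$p$ is determined as follows.
\begin{itemize}
\item[(a)] A divisor $d$ of $p'$ divides $p_D$ if and only if $D$ is isomorphic
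to its twist by $\sigma^{p'/d}$.
\item[(b)] A divisor $d$ of $m$ divides $p_D$ if and only if
$D\cong\tilde f_{i_N}^{\,d}\cdots\tilde f_{i_1}^{\,d}K$ for some
$i_1,\dots,i_N$.
\end{itemize}
Every simple $\HH_{r,p,n}$-module arises from exactly one $\sigma$-orbit of such
modules $D$.
\end{Theorem}

Part (a) is the usual criterion from Clifford theory. Part (b) is new.

Now suppose that $p=m$. In characteristic zero the Specht module $S^\blam$
restricts to a sum of simple modules $S^\blam_a$, for $a\in\Z/p_\blam$, where
$p_\blam$ is the order of the stabilizer of the multipartition $\blam$ in the
cyclic group of order $p$. Write $D_b$, for $b\in\Z/p_D$, for the summands of
$D$. Let $d_{\blam D}(v)$ be the graded decomposition numbers of $\HH_{r,n}$
over $K$, for a multicharge which gives equal charges to the $p$ components
belonging to each $Q_j$. These polynomials, and the labels $a$ and $b$, are
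defined precisely in Section~5. If $z$ is a complex root of unity then $\sqrt z$
denotes a square root of $z$, which is taken to have odd order if $z$ has odd
order.

\begin{Theorem}\label{B}
Suppose that $p$ is a power of $\ell$, and let $g=\gcd(p_\blam,p_D)$. Then
$$[S^\blam_a:D_b]=\frac1{p_\blam}\sum_{z^g=1}z^{a-b}\,d_{\blam D}(\sqrt z).$$
Moreover, $d_{\blam D}(\sqrt z)=0$ whenever $z^{p_\blam}=1\ne z^{p_D}$.
\end{Theorem}

The splittable numbers are those with $p_\blam=p_D=p$. For odd $p$ the theorem
says that such a number is the sum of the coefficients of $v^k$ in
$d_{\blam D}(v)$ over all $k\equiv2(b-a)\pmod p$. In type $D_n$ and
characteristic $2$ the splittable numbers are
$$\tfrac12\bigl(d_{\blam D}(1)\pm d_{\blam D}(\sqrt{-1})\bigr).$$

Our last result concerns the alternating groups, so take $\ell=2$. Let $V$ be
the $\Z[v,v^{-1}]$-form of the basic representation of
$U_v(\widehat{\mathfrak{sl}}_2)$, with highest weight vector $\emptyset$.
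By~\cite{BK2} it has a basis $\{G(D)\}$, indexed by the simple $K\Sym_n$-modules
for $n\ge0$, which consists of the columns of the graded decomposition matrices
in characteristic~$2$. Let $\mathcal S$ be the free $\Z[\sqrt{-1}]$-module on
the self-conjugate partitions. Let $f_{i,k}\in\End(\mathcal S)$ send $\lambda$
to the sum of the self-conjugate partitions obtained from it by adding $k$ nodes
of residue $i\in\Z/2$.

\begin{Theorem}\label{C}
There is a unique additive map $\Phi\colon V\to\mathcal S$ such that
$\Phi(\emptyset)=\emptyset$,
$$\Phi(vx)=\sqrt{-1}\,\Phi(x)\quad\text{and}\quad
\Phi(F_i^{(k)}x)=(\sqrt{-1})^{k(k-1)/2}f_{i,k}\Phi(x).$$
Let $D$ be a simple $K\Sym_n$-module, with $n\ge2$. If $D$ remains simple on
$\Alt_n$ then $\Phi(G(D))=0$. If $D$ splits as $D_+\oplus D_-$ then, up to a
power of $\sqrt{-1}$,
$$\Phi(G(D))=\sum_{\lambda=\lambda'}
\bigl([S^\lambda_+:D_+]-[S^\lambda_+:D_-]\bigr)\lambda.$$
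Here $S^\lambda_\pm$ are the two ordinary irreducible $\Alt_n$-modules in
$S^\lambda$, suitably labelled independently of $D$.
\end{Theorem}

The sum of these two multiplicities is $[S^\lambda:D]$, and the other
decomposition numbers of $\Alt_n$ follow from Clifford theory. So
Theorem~\ref{C} gives the whole $2$-modular decomposition matrix of $\Alt_n$.

Theorems~\ref{B} and~\ref{C} take the graded decomposition numbers as input, and
no closed formula for those is claimed. Nor do we compute the splittable numbers
which come from the factor $p'$; see Remark~\ref{tame}.

The proofs rest on one observation. In each case the subalgebra is the degree
zero part of a grading by a cyclic group. When the order of this group is a
power of $\ell$, translating the polynomial generators of the quiver Hecke
algebra deforms the cyclic grading into a reduction of the $\Z$-grading.
Infinitesimal symmetries of quiver Hecke algebras, including this translation,
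have been studied for other purposes by Khovanov and Qi and by Elias and
Qi~\cite{KQ,EQ}. The closest precedents for Theorem~\ref{A}(b) are Benson's
theorem and the divisibility criterion of Kleshchev and Tiep~\cite{KT} for
restriction from $GL_n(q)$ to $SL_n(q)$. Recovering splittable numbers from
twisted traces is the approach of~\cite{Hu2,HM2}.

Section~2 collects the facts that we need about graded modules. In Section~3 we
compare the two gradings on a simple module. This comparison is applied in
Sections~4, 5 and~6 to prove Theorems~\ref{A}, \ref{B} and~\ref{C},
respectively.

\section{Graded modules for Hecke algebras of type $G(r,1,n)$}

This section fixes notation and states the known results on which the proofs
depend. Modules are finite dimensional left modules unless we say otherwise.

The algebra $\HH_{r,n}$ has generators $T_0,\dots,T_{n-1}$, which satisfy the
braid relations of type $B_n$ together with
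$$\prod_{j=1}^t(T_0^p-Q_j^p)=0,\qquad (T_k+1)(T_k-q)=0\quad(1\le k<n).$$
Set $L_1=T_0$ and $L_{k+1}=q^{-1}T_kL_kT_k$.

\begin{dfn}
The \textbf{cyclic grading} of $\HH_{r,n}$ is the $\Z/p$-grading in which $T_0$
has degree $1$ and $T_1,\dots,T_{n-1}$ have degree $0$. Its degree zero part is
$\HH_{r,p,n}$. The cyclic grading of $K\Sym_n$ is the $\Z/2$-grading by the
sign, with degree zero part $K\Alt_n$.
\end{dfn}

For $n\ge3$ this is the usual algebra $\HH_{r,p,n}$, by Ariki's basis
theorem~\cite{Ar1}; see \cite[Lemma~3.1]{HM1}. We work in two settings at once.
\begin{itemize}
\item[(H)] $R=\HH_{r,n}$. The set $I\subseteq K^\times$ is the union of the
$q$-orbits of the roots of $\prod_j(X^p-Q_j^p)$, and $\Lambda_i$ is the
multiplicity of $i$ as a root. Note that $m$ divides every $\Lambda_i$. Set
$\nu(i,j)=1$ if $i=qj$, and $\nu(i,j)=0$ otherwise.
\item[(S)] $R=K\Sym_n$ and $\ell=2$. Here $I=\{0,1\}\subseteq K$, $\Lambda_0=1$
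and $\Lambda_1=0$. Set $\nu(0,1)=2$, and $\nu(i,j)=0$ otherwise.
\end{itemize}
Let $P_{ii}=0$ and $P_{ij}(X,Y)=(Y-X)^{\nu(i,j)}(X-Y)^{\nu(j,i)}$ for $i\ne j$.
Write $s_k=(k,k+1)$. The \textbf{cyclotomic quiver Hecke algebra} has generators
$e(\bi)$, for $\bi\in I^n$, and $y_1,\dots,y_n,\psi_1,\dots,\psi_{n-1}$. The
$e(\bi)$ are orthogonal idempotents with sum $1$, and the $y_k$ commute with
them and with each other. We have $\psi_ke(\bi)=e(s_k\bi)\psi_k$, and
$\psi_k\psi_l=\psi_l\psi_k$ for $|k-l|>1$. Finally, with $P=P_{i_ki_{k+1}}$ and
$f\in K[y_1,\dots,y_n]$,
\begin{equation}\label{KLR}
\begin{aligned}
y_1^{\Lambda_{i_1}}e(\bi)&=0,\\
\psi_k^2e(\bi)&=P(y_k,y_{k+1})e(\bi),\\
\bigl(\psi_kf-s_k(f)\psi_k\bigr)e(\bi)
 &=\delta_{i_ki_{k+1}}\frac{f-s_k(f)}{y_{k+1}-y_k}e(\bi),\\
(\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k)e(\bi)
 &=\delta_{i_ki_{k+2}}
 \frac{P(y_{k+2},y_{k+1})-P(y_k,y_{k+1})}{y_{k+2}-y_k}e(\bi).
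\end{aligned}
\end{equation}
This algebra is $\Z$-graded, with $\deg e(\bi)=0$, $\deg y_k=2$ and
$$\deg\psi_ke(\bi)=\nu(i_k,i_{k+1})+\nu(i_{k+1},i_k)-2\delta_{i_ki_{k+1}}.$$

\begin{thm}[Brundan--Kleshchev~\cite{BK1}, Rouquier~\cite{Rou}]\label{BKR}
The algebra $R$ is isomorphic to the cyclotomic quiver Hecke algebra, as
follows.

In setting {\rm(H)}, $e(\bi)$ projects onto the generalized $\bi$-eigenspace of
$L_1,\dots,L_n$, and $y_ke(\bi)=(1-i_k^{-1}L_k)e(\bi)$. With
$\Theta_k=T_k(L_k-L_{k+1})+(q-1)L_{k+1}$,
$$\psi_ke(\bi)=\begin{cases}
i_k(T_k+1)(L_k-qL_{k+1})^{-1}e(\bi),&\text{if }i_k=i_{k+1},\\
i_k^{-1}\Theta_ke(\bi),&\text{if }i_k=qi_{k+1},\\
\Theta_k(L_k-qL_{k+1})^{-1}e(\bi),&\text{otherwise.}\end{cases}$$

In setting {\rm(S)}, $e(\bi)$ projects onto the generalized $\bi$-eigenspace of
the elements $x_k=\sum_{j<k}(j,k)$, and $y_ke(\bi)=(x_k-i_k)e(\bi)$. With
$\theta_k=s_k(x_k-x_{k+1})+1$,
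$$\psi_ke(\bi)=\begin{cases}
(s_k+1)(1+x_k+x_{k+1})^{-1}e(\bi),&\text{if }i_k=i_{k+1},\\
\theta_ke(\bi),&\text{otherwise.}\end{cases}$$
\end{thm}

These formulas are one of the normalizations allowed in~\cite{BK1}. For the case
of several $q$-orbits see \cite{Rou,Ros}.

\begin{dfn}
A \textbf{word} is a sequence $\w=(j_1^{(n_1)},\dots,j_N^{(n_N)})$, where
$j_\alpha\in I$ and the $n_\alpha$ are positive integers with sum $n$. It
divides $\{1,\dots,n\}$ into consecutive \textbf{blocks} of sizes $n_\alpha$.
Let $\bi_\w\in I^n$ take the value $j_\alpha$ on the $\alpha$th block, and let
$w_0$ be the longest element of $\Sym_\w=\Sym_{n_1}\times\dots\times\Sym_{n_N}$.
Set $\psi_\w=\psi_{w_0}e(\bi_\w)$ and, for an $R$-module $M$, set
$M_\w=\psi_\w M$.
\end{dfn}

Write $l(\w)=\sum_\alpha\binom{n_\alpha}2$. If $M$ is $\Z$-graded then let
$$\ch_\w(M;v)=\dim_v e(\bi_\w)M\Big/\prod_\alpha[n_\alpha]!,$$
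where $[k]=(v^k-v^{-k})/(v-v^{-1})$. For a simple module $D$, let $\tilde e_iD$
be the socle of $\sum_{i_n=i}e(\bi)D$ as a module for the algebra of rank $n-1$.
Let $\tilde f_i$ be the inverse operation, and let
$\eps_i(D)=\max\{k\mid\tilde e_i^kD\ne0\}$. A word $\w$ is \textbf{extremal} for
$D$ if $n_N=\eps_{j_N}(D)$ and the first $N-1$ terms of $\w$ form an extremal
word for $\tilde e_{j_N}^{n_N}D$.

\begin{prop}[{Khovanov--Lauda~\cite[\S2.2, \S2.5, \S3.2]{KL}}]\label{KLfacts}
\leavevmode
\begin{itemize}
\item[(a)] The functor $M\mapsto M_\w$ is exact, and
$\dim M_\w=\dim e(\bi_\w)M/|\Sym_\w|$. If $M$ is $\Z$-graded then
$\dim_vM_\w=v^{-l(\w)}\ch_\w(M;v)$.
\item[(b)] A simple module $D$ has a $\Z$-grading, unique up to isomorphism, for
which every $\ch_\w(D;v)$ is invariant under $v\mapsto v^{-1}$. If $\w$ is
extremal for $D$ then $\ch_\w(D;v)=1$.
\end{itemize}
\end{prop}

Part (a) holds because the generators attached to a block of size $k$ satisfy
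the nil-Hecke relations. The nil-Hecke algebra is a matrix algebra of size $k!$
over its centre, and $\pm\psi_{w_0}y_1^{k-1}y_2^{k-2}\cdots y_{k-1}$ is a
primitive idempotent with the same image as $\psi_{w_0}$. We always give a
simple module the $\Z$-grading in (b).

Let $\cA=\Z[v,v^{-1}]$. Let $V(\Lambda)$ be the $\cA$-form of the irreducible
module of highest weight $\Lambda$ for the quantum group with Cartan matrix
$\bigl(2\delta_{ij}-\nu(i,j)-\nu(j,i)\bigr)$. It is spanned over $\cA$ by the
vectors $F_\w\emptyset=F_{j_N}^{(n_N)}\cdots F_{j_1}^{(n_1)}\emptyset$, where
$\emptyset$ is the highest weight vector. The next theorem is valid over any
field. The vector $G(D)$ in it is the class of the projective cover of $D$.

\begin{thm}[Brundan--Kleshchev~\cite{BK2}, Kang--Kashiwara~\cite{KK}]\label{cat}
There is an $\cA$-basis $\{G(D)\}$ of $V(\Lambda)$, indexed by the simple
modules for all $n\ge0$, such that
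$$F_\w\emptyset=\sum_D\ch_\w(D;v)\,G(D)\qquad\text{for every word }\w.$$
\end{thm}

\begin{cor}\label{indep}
For each $\xi\in\mathbb C^\times$ the functions $\w\mapsto\ch_\w(D;\xi)$ are
linearly independent.
\end{cor}

\begin{proof}
Each $G(D)$ is an $\cA$-linear combination of the $F_\w\emptyset$. So the matrix
$(\ch_\w(D;v))$ has a left inverse over $\cA$.
\end{proof}

\section{Cyclic gradings}

In this section we show that a cyclic grading on a simple module can be read off
from its $\Z$-grading. We first put Clifford theory in a form which needs no
roots of unity.

Let $A=\bigoplus_{a\in\Z/p}A^a$ be a finite dimensional graded algebra over an
algebraically closed field, and suppose that $A^1$ contains a unit. If $d\mid p$
then $A$ is also $\Z/d$-graded. We call an $A$-module \textbf{$d$-gradable} if
it has a compatible $\Z/d$-grading. Each $p$th root of unity $\eta$ in the field
gives an automorphism of $A$, acting on $A^a$ by $\eta^a$.

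\begin{lem}\label{Clifford}
Let $D$ be a simple $A$-module. There is a divisor $p_D$ of $p$ and a
$\Z/p_D$-grading of $D$ whose components are pairwise non-isomorphic simple
$A^0$-modules. The module $D$ is $d$-gradable if and only if $d\mid p_D$. Every
simple $A^0$-module occurs in some $D$, which is unique up to twisting by the
automorphisms above.
\end{lem}

\begin{proof}
Let $N$ be a simple $A^0$-module, and let $s$ be the length of its orbit under
conjugation by a unit in $A^1$. By Clifford theory for graded systems
\cite[\S11C]{CR}, the simple $A$-modules containing $N$ correspond to the simple
modules of $\End_A(A\otimes_{A^0}N)$. This is a twisted group algebra of a
cyclic group, so it has the presentation $\langle x\mid x^{p/s}=1\rangle$ with
$x$ homogeneous of degree $s$. Hence the simple modules containing $N$ are the
cokernels of $x-\eta$ on $A\otimes_{A^0}N$, where $\eta^{p/s}=1$. They are
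twists of each other, and each is $\Z/s$-graded with the $s$ conjugates of $N$
as its components. Set $p_D=s$. The components of any $\Z/d$-grading of $D$ are
$A^0$-submodules which a unit in $A^1$ permutes cyclically, so $d\mid s$.
\end{proof}

Once the grading of $D$ is chosen, we write $D_b$ for its component of degree
$-b$. If $U$ is a $\Z/d$-graded vector space and $z\in\mathbb C$ satisfies
$z^d=1$, set $\dim_zU=\sum_az^a\dim U^a$.

\begin{lem}\label{twisted}
Suppose that $p$ is a power of the characteristic, and let $M$ be a
$\Z/p$-graded $A$-module.
\begin{itemize}
\item[(a)] A composition factor of $M$ of multiplicity one is $p$-gradable.
\item[(b)] Suppose that $x\in A$ is homogeneous and that the functor
$U\mapsto xU$ is exact. If $z^p=1$ then
$$\dim_z xM=\sum_{D:\ z^{p_D}=1}\frac p{p_D}
\Bigl(\sum_{b\in\Z/p_D}[M^0:D_b]z^b\Bigr)\dim_z xD.$$
\end{itemize}
\end{lem}

\begin{proof}
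The functor $M\mapsto M^0$ is an equivalence from graded $A$-modules to
$A^0$-modules. So $M$ has a graded filtration in which
$\widetilde D_b=A\otimes_{A^0}D_b$ occurs $[M^0:D_b]$ times. The field has no
non-trivial $p$th roots of unity, so $\widetilde D_b$ has $p/p_D$ composition
factors, all isomorphic to $D$. This proves (a). The multiplication map
$\widetilde D_b\to D$ identifies the component of degree $a\in\Z/p$ with
$D^{a-b}$. Hence $\dim_zx\widetilde D_b$ equals $(p/p_D)z^b\dim_zxD$ if
$z^{p_D}=1$, and it is zero otherwise.
\end{proof}

We return to the algebra $R$. In setting (H) let $d$ be a divisor of $m$, and
set $c_i=1$ for all $i\in I$. In setting (S) let $d=2$, and set $c_i=i$.

\begin{prop}\label{homog}
After conjugating them by a unit of $R$ in setting {\rm(S)}, the generators in
Theorem~\ref{BKR} have the following property. The elements
$$e(\bi),\qquad(y_k-c_{i_k})e(\bi),\qquad\psi_ke(\bi)$$
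are homogeneous for the cyclic grading modulo $d$, of degrees $0$, $1$ and
$\nu(i_k,i_{k+1})-\delta_{i_ki_{k+1}}$.
\end{prop}

\begin{proof}
Taking $d$th powers is injective on $K$. So $e(\bi)$ is a polynomial in the
$L_k^d$, or in the $x_k^2$, and it has degree $0$. The elements $L_k$, $x_k$ and
$\Theta_k$ have degree $1$, and $\theta_k$ has degree $0$. This proves
everything except the claim for $\psi_ke(\bi)$ in setting (S) when
$i_k=i_{k+1}$.

For that case fix $i\in\{0,1\}$ and work in $K[[y,y']]$. Put $x=y+i$, $x'=y'+i$
and $\Delta=x+x'$, and let $s$ exchange the two variables. By Hensel's lemma
there is a series $\beta\in K[[\Delta^2,xx'-i]]$ with
$\beta+xx'\beta^2=(1+\Delta^2)^{-1}$. Set
$$\gamma=(1+\Delta)(1+x\beta\Delta)\qquad\text{and}\qquad
f_i=1+y\,\frac{1+\gamma}\Delta=\frac{y'+\gamma y}{\Delta}.$$
Then $\gamma\,s(\gamma)=(1+\Delta^2)\bigl(1+\Delta^2(\beta+xx'\beta^2)\bigr)=1$.
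It follows that $f_i$ is a unit with $f_i/s(f_i)=\gamma$.

Replace each generator $h$ by $f^{-1}hf$, where
$$f=\sum_{\bi}\ \prod_{k<l,\ i_k=i_l}f_{i_k}(y_k,y_l)\,e(\bi).$$
By \eqref{KLR} this changes only the $\psi_ke(\bi)$ with $i_k=i_{k+1}=i$. For
these, the product of all factors of $fe(\bi)$ other than $f_i(y_k,y_{k+1})$ is
symmetric in $y_k,y_{k+1}$, so it commutes with $\psi_k$. With $x=x_k$ and
$x'=x_{k+1}$, the new generator is $e(\bi)$ times
\begin{equation}\label{oddpsi}
f_i^{-1}\psi_kf_i=\psi_k\gamma+\frac{1+\gamma}\Delta
=s_k(1+x\beta\Delta)+x\beta .
\end{equation}
This is odd, since $\beta$ is even and $s_k$, $x$ and $\Delta$ are odd.
\end{proof}

We use these generators from now on. Conjugation does not alter the characters
$\ch_\w(D;v)$. Define
$$g(\bi)=\sum_{k<l}\nu(i_l,i_k)\qquad\text{and}\qquad h(\w)=g(\bi_\w)-l(\w).$$
For each simple module $D$ fix an extremal word $\w_D$, so that $D_{\w_D}$ is a
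line. A $\Z/d$-grading of $D$ is \textbf{normalized} if this line has
degree~$0$. Every $\Z/d$-grading has a unique normalized shift.

\begin{thm}\label{compare}
Let $D$ be a simple $R$-module with a normalized $\Z/d$-grading. If $z^d=1$ and
$\xi^2=z$ then, for every word $\w$,
$$\dim_zD_\w=\xi^{h(\w)-h(\w_D)}\ch_\w(D;\xi).$$
\end{thm}

\begin{proof}
We first adjust the $\Z$-grading. The relations are homogeneous for the
$\Z$-grading given by $\wt e(\bi)=0$, $\wt y_k=1$ and
$\wt\psi_ke(\bi)=\nu(i_k,i_{k+1})-\delta_{i_ki_{k+1}}$. Checking on generators
shows that $2\wt=\deg+g(\bi')-g(\bi)$ on $e(\bi')Re(\bi)$. So $D$ is graded by
$\wt$ if we set $2\wt=\deg+g(\bi)-h(\w_D)$ on $e(\bi)D$. The line $D_{\w_D}$ then
has weight $0$, so all weights of $D$ are integers. By
Proposition~\ref{KLfacts}(a), the right hand side in the theorem is $\dim_zD_\w$
computed in this grading.

Let $u$ be an indeterminate. We claim that $R[u]=R\otimes K[u]$ has a
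$\Z/d$-grading in which $u$ and $e(\bi)$ have degree $0$,
$$y_k'=\sum_\bi(y_k-c_{i_k}u)e(\bi)$$
has degree $1$, and $\psi_ke(\bi)$ has degree $\wt\psi_ke(\bi)$. It suffices to
check that the relations are homogeneous when written in the $y_k'$. In setting
(H) only the first relation in \eqref{KLR} changes. It becomes
$\bigl((y_1')^d+u^d\bigr)^{\Lambda_{i_1}/d}e(\bi)=0$, because $d$ is a power of
$\ell$ which divides $\Lambda_{i_1}$. In setting (S) only the second relation
changes. For $i_k\ne i_{k+1}$ its right hand side becomes
$\bigl((y_k'+y_{k+1}')^2+u^2\bigr)e(\bi)$. The claim follows.

Setting $u=\eta\in K$ gives a $\Z/d$-grading $\Gamma_\eta$ of $R$. The grading
$\Gamma_0$ is $\wt$ modulo $d$, and $\Gamma_1$ is the cyclic grading by
Proposition~\ref{homog}. For $\eta\ne0$, the automorphism of $R$ which acts on
weight $k$ by $\eta^{-k}$ carries $\Gamma_1$ to $\Gamma_\eta$.

Let $J$ be the annihilator of $D$ and let $E=R/J=\End_K(D)$. The ideal $J$ is
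homogeneous for both $\wt$ and $\Gamma_1$, so it is homogeneous for every
$\Gamma_\eta$ with $\eta\ne0$. Thus, if $x\in J$ then the image in $E[u]$ of each
homogeneous component of $x\in R[u]$ vanishes at all $\eta\ne0$, and so it is
zero. Therefore $J[u]$ is homogeneous and $E[u]$ is $\Z/d$-graded.

The elements $\psi_\w$ are homogeneous in $R[u]$. So, if
$E_\w=\psi_\w E\psi_{\w_D}$, then $E_\w[u]$ is a graded $K[u]$-submodule of
$E[u]$. Its components are free over $K[u]$. Hence $E_\w$ has the same graded
dimension for $\Gamma_0$ as for $\Gamma_1$.

Finally, $\psi_{\w_D}$ has rank one on $D$. For either grading, choose a
homogeneous vector of $D$ which is not killed by $\psi_{\w_D}$. Evaluation at
this vector is an isomorphism $E_\w\to D_\w$, and it shifts degrees by an amount
which is independent of $\w$. Taking $\w=\w_D$ shows that the shift is the same
for the two gradings. So $D_\w$ has the same graded dimension in both.
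\end{proof}

\section{Simple modules for algebras of type $G(r,p,n)$}

In this section we prove Theorem~\ref{A}. Here and in Section~5 we work in
setting~(H). A word is \textbf{$d$-divisible} if $d$ divides each of its block
sizes.

\begin{prop}\label{twistedD}
Let $D$ be a simple module with a normalized $\Z/d$-grading, where $d\mid m$.
Then every extremal word for $D$ is $d$-divisible. If $z$ has order $d$ then
$$\dim_zD_\w=\ch_\w(D;\sqrt z)\qquad\text{for every word }\w.$$
\end{prop}

\begin{proof}
The product of the $L_k$ over the $\alpha$th block of $\w$ is invertible,
commutes with $\psi_\w$ and has cyclic degree $n_\alpha$. So
$\dim_zD_\w=z^{n_\alpha}\dim_zD_\w$. If $\w$ is not $d$-divisible then it follows
that $\dim_zD_\w=0$. In this case $D_\w$ is not a line, and $\ch_\w(D;\sqrt z)=0$
by Theorem~\ref{compare}.

Suppose that $n_\alpha=dn'_\alpha$ for all $\alpha$. Then $d^2$ divides
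$g(\bi_\w)$, and
$$l(\w)=d^2\sum_\alpha\binom{n'_\alpha}2+\frac{n(d-1)}2.$$
The same applies to $\w_D$, so $d^2$ divides $h(\w)-h(\w_D)$. Our convention on
square roots gives $(\sqrt z)^{d^2}=1$. Now apply Theorem~\ref{compare}.
\end{proof}

We use two facts about affine Hecke algebras of type $A$; see \cite{GV} and
\cite[\S3.2]{KL}. First, let $L(i^k)$ be the module induced from the character
$L_1=\dots=L_k=i$. It is simple, of dimension $k!$, and it is the only simple
module on which $i$ is the sole eigenvalue of each of $L_1,\dots,L_k$. Secondly,
let $D$ be simple, $k=\eps_i(D)$ and $D'=\tilde e_i^kD$. Then the generalized
$i$-eigenspace of $L_{n-k+1},\dots,L_n$ on $D$ is $D'\boxtimes L(i^k)$, and $D$
occurs exactly once in the module induced from $D'\boxtimes L(i^k)$. We grade
the affine Hecke algebra by giving each $L_j$ degree $1$.

\begin{lem}\label{Kato}
If $d$ is a power of $\ell$ and $d\mid k$ then $L(i^k)$ is $d$-gradable.
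\end{lem}

\begin{proof}
Inducing the trivial module from the finite Hecke algebra gives the graded
module $K[L_1^{\pm1},\dots,L_k^{\pm1}]$. Take its quotient by the central
elements $e_j(L_1,\dots,L_k)-\binom kji^j$, for $1\le j\le k$, where $e_j$ is the
elementary symmetric function. The quotient has dimension $k!$ and sole
eigenvalue $i$, so it is $L(i^k)$. These central elements are homogeneous modulo
$d$, because $\binom kj=0$ in $K$ unless $d\mid j$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{A}]
Apart from (a) and (b), the theorem is Lemma~\ref{Clifford}. If $d\mid p'$ then
$K$ contains a primitive $d$th root of unity. An isomorphism from $D$ to its
twist by $\sigma^{p'/d}$ can be scaled so that its $d$th power is $1$, and its
eigenspaces then form a $\Z/d$-grading. Conversely, a grading gives such an
isomorphism. This proves~(a).

Let $d\mid m$. If $D$ is $d$-gradable then it has a $d$-divisible extremal word,
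by Proposition~\ref{twistedD}, so it has the form in (b). For the converse it is
enough to show that $D=\tilde f_i^{\,d}D''$ is $d$-gradable whenever $D''$ is. Let
$k=\eps_i(D'')$ and $D'=\tilde e_i^kD''$. If $k>0$ then $D''$ has an extremal word
ending in $i^{(k)}$, so $d\mid k$. The module $D'$ is the image on $D''$ of the
homogeneous element $\psi_{w_0}\sum e(\bi)$, where $w_0$ reverses the last $k$
positions and the sum is over the $\bi$ ending in $k$ copies of $i$. So $D'$ is
$d$-gradable. By Lemma~\ref{Kato}, the module induced from
$D'\boxtimes L(i^{k+d})$ is $d$-gradable, and it contains $D$ exactly once. Apply
Lemma~\ref{twisted}(a), with $d$ in place of $p$, to the image of the affine
Hecke algebra in the endomorphism ring of this module.
\end{proof}

\begin{cor}
Let $\ell=2$ and $q\ne1$. The Iwahori--Hecke algebra of type $D_n$ has
$b_2(n)+b_1(n/2)$ simple modules. Here $b_k(n)$ is the number of vertices of
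depth $n$ in the crystal of $k$ times a fundamental weight, for the quiver
$q^\Z$, and $b_1(n/2)=0$ for odd $n$.
\end{cor}

\begin{proof}
Take $r=p=2$ and $Q_1=1$. The simple $\HH_{2,n}$-modules are labelled by the
crystal of level two~\cite{LV}. By Kashiwara's similarity theorem~\cite{Kas}, the
vertices of the form $\tilde f_{i_N}^{\,2}\cdots\tilde f_{i_1}^{\,2}\emptyset$
correspond bijectively to the vertices of the crystal of level one.
\end{proof}

\begin{Remark}\label{qone}
If $q=1$ then $\HH_{r,n}$ is a wreath product and the $L_k$ act semisimply on
every simple module $D$. So $L_1$ is a non-zero scalar on $e(\bi)D$, and $D$ is
not $\ell$-gradable. Thus $\ell\nmid p_D$. If $p=m$ then
$[S^\blam_a:D]=[S^\blam:D]/p_\blam$.
\end{Remark}

\section{Splittable decomposition numbers}

We now assume that $p=m$ and prove Theorem~\ref{B}. Proposition~\ref{twistedD}
deals with the simple modules. It remains to show that the twisted dimensions of
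a Specht module, and the coefficients in a Fock space, count the same objects.

Let $\cO$ be a complete discrete valuation ring with residue field $K$ and with
a sufficiently large fraction field $F$ of characteristic zero. Identify the
group $\mu_p$ of $p$th roots of unity in $F$ with that in $\mathbb C$. Choose
lifts $\hat q,\hat Q_j\in\cO$ for which $\HH_{r,n}^F$ is semisimple. The
subgroups of $\mu_p$ form a chain. So we can list its elements as
$\zeta_1,\dots,\zeta_p$ in such a way that, for each $d\mid p$, cutting the list
into consecutive pieces of length $d$ gives the cosets of $\mu_d$.

The component numbered $(j-1)p+c$ of a multipartition is given the parameter
$\zeta_c\hat Q_j$. The group $\mu_p$ permutes the components, by multiplying
their parameters, and $p_\blam$ is the order of the stabilizer of $\blam$. Choose
integers $\kappa_j$ such that $Q_j/Q_{j'}=q^{\kappa_j-\kappa_{j'}}$ whenever
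$Q_j/Q_{j'}\in q^\Z$. The node in row $x$ and column $y$ of this component has
\textbf{residue} $q^{y-x}Q_j\in I$ and \textbf{content} $\kappa_j+y-x$. Nodes of
the same residue are ordered first by content and then by component.

The \textbf{Fock space} is the free $\cA$-module on the multipartitions, with
$$F_i^{(k)}\blam=\sum_Av^{N(\blam,A)}\,(\blam\cup A).$$
Here $A$ runs over the sets of $k$ addable nodes of residue $i$, and
\begin{align*}
N(\blam,A)=\sum_{x\in A}\bigl(
&\#\{\text{addable $i$-nodes }y>x\text{ of }\blam\cup A\}\\
&\qquad-\#\{\text{removable $i$-nodes }y>x\text{ of }\blam\}\bigr).
\end{align*}
The empty multipartition generates a copy of $V(\Lambda)$; see~\cite{FLOTW,Ug}.

\begin{dfn}
The polynomials $d_{\blam D}(v)$ are defined by
$G(D)=\sum_\blam d_{\blam D}(v)\blam$.
\end{dfn}

These are the graded decomposition numbers for the cellular structure which
Bowman attaches to the multicharge~\cite{Bow}, although we use only the
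definition. The basis $\{G(D)\}$ does not depend on the multicharge. So the
$d_{\blam D}(v)$ are obtained from the graded decomposition numbers of~\cite{BK2}
by a linear transformation which does not involve the characteristic.

A \textbf{chain} for $\blam$ is a sequence
$\emptyset=\blam_0\subset\dots\subset\blam_N=\blam$ in which each \textbf{step}
$A_\alpha=\blam_\alpha\setminus\blam_{\alpha-1}$ consists of addable nodes of
$\blam_{\alpha-1}$. It has \textbf{type} $\w$ if each $A_\alpha$ consists of
$n_\alpha$ nodes of residue $j_\alpha$. It is \textbf{$d$-symmetric} if each
$\blam_\alpha$ is fixed by $\mu_d$. Let $c^d_\w(\blam)$ be the number of
$d$-symmetric chains for $\blam$ of type $\w$.

\begin{prop}\label{twistedS}
The Specht module $S^\blam$ has a $\Z/p_\blam$-grading with the following
property. If $\overline S$ is the reduction of a graded $\cO$-lattice in
$S^\blam$, and $z$ has order $d\mid p_\blam$, then
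$\dim_z\overline S_\w=c^d_\w(\blam)$ for all $\w$.
\end{prop}

\begin{proof}
We use the seminormal basis $\{v_\ft\}$ of $S^\blam$~\cite{AK}. It is indexed by
the standard tableaux, and it consists of simultaneous eigenvectors of the $L_k$
with distinct sequences of eigenvalues. The vector $T_kv_\ft$ is a linear
combination of $v_\ft$ and $v_{s_k\ft}$, and the second coefficient is non-zero
exactly when $s_k\ft$ is standard.

For a chain $C$, let $\Sym_C$ be the Young subgroup given by the sizes of its
steps, and let $x_C=\sum_{w\in\Sym_C}T_w$. Let $S_C$ be the span of the $v_\ft$
for which $\ft$ refines $C$. This space has dimension $|\Sym_C|$, and any one of
these $v_\ft$ generates it over the Hecke algebra of $\Sym_C$. So $x_CS_C$ is a
line, spanned by $x_Cv_\ft$.

For $z\in\mu_p$, twisting by $T_0\mapsto zT_0$ permutes the Specht modules in the
same way as $z^{\pm1}$ permutes the multipartitions. So $S^\blam$ is
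$p_\blam$-gradable, and $p_\blam$ is its number of summands in
Lemma~\ref{Clifford}. Choose a grading. For $z$ of order $d\mid p_\blam$, let
$J_z$ act on the component of degree $a$ by $z^a$. Then $J_z$ commutes with
$T_1,\dots,T_{n-1}$ and sends $v_\ft$ to a multiple of $v_{z^{-1}\ft}$. Hence it
permutes the lines $x_CS_C$ as $z^{-1}$ permutes the chains.

We claim that $J_z$ has the same eigenvalue on the lines of all $d$-symmetric
chains. If $C$ refines $C'$ then $x_{C'}=xx_C$ for some $x$ of degree $0$, so $C$
and $C'$ give the same eigenvalue. We may therefore assume that every step is a
single $\mu_d$-orbit. Such chains correspond to the standard tableaux of the
quotient of $\blam$ by $\mu_d$. So any two of them are connected by exchanges of
consecutive steps which are simultaneously addable. Two chains related by one
exchange refine a common $d$-symmetric chain, and the claim follows. Shift the
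grading so that the lines of the $p_\blam$-symmetric chains have degree $0$. The
common eigenvalue is then $1$, for every $z$.

Fix $\w$ and let $x=\sum_{w\in\Sym_\w}T_w$. Lift $e(\bi_\w)$ to an idempotent $e$
of the algebra $\cO[L_1^p,\dots,L_n^p]$. Since $q\ne1$, adjacent nodes have
different residues. So $eS^\blam$ is the direct sum of the $S_C$ over the chains
of type $\w$. Taking the trace of $J_z$ gives
$$\dim_z xeS^\blam=c^d_\w(\blam),\qquad\text{and also}\qquad
\dim xeS^\blam=\dim eS^\blam/|\Sym_\w|.$$

The space $e\overline S$ is filtered by copies of
$L(j_1^{n_1})\boxtimes\dots\boxtimes L(j_N^{n_N})$, so it is free over the Hecke
algebra of $\Sym_\w$. Thus $xe$ has the same rank on $\overline S$ as on
$S^\blam$. Its image on the lattice is therefore pure, and
$\dim_zxe\overline S=c^d_\w(\blam)$. Freeness also shows that $xe\overline S$ is
the subspace of $e\overline S$ on which $T_k=q$ for all $s_k\in\Sym_\w$. This
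subspace contains $\overline S_\w$, because $(T_k-q)\psi_ke(\bi_\w)=0$ for these
$k$. The two spaces have the same dimension, by Proposition~\ref{KLfacts}(a), so
they are equal.
\end{proof}

We label the summands $S^\blam_a$ and $D_b$ as in Section~3, using this grading
of $S^\blam$ and the normalized grading of $D$.

\begin{prop}\label{Fock}
If $z$ has order $d\mid p_\blam$ then the coefficient of $\blam$ in
$F_\w\emptyset$ takes the value $c^d_\w(\blam)$ at $v=\sqrt z$.
\end{prop}

\begin{proof}
Put $\xi=\sqrt z$. The $\mu_d$-orbits of components are intervals, which we call
\textit{packets}. A \textit{diagonal} is the set of nodes of a given content in a
given packet. The diagonals of one residue are totally ordered by the order on
nodes. For a multipartition $\boldsymbol\mu$, let $a_\delta(\boldsymbol\mu)$ be
the number of its addable nodes on the diagonal $\delta$ minus the number of its
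removable nodes on $\delta$. This depends only on how many nodes
$\boldsymbol\mu$ has on each diagonal. Write $N(\boldsymbol\mu,A)=N'+N''$, where
$N'$ counts the pairs $x,y$ on the same diagonal. Then
$$N''=\sum_{\delta<\delta'}|A\cap\delta|\,
\bigl(a_{\delta'}(\boldsymbol\mu)-|A\cap\delta'|\bigr).$$

The coefficient that we want is $\sum_Cv^{N'(C)+N''(C)}$, where $C$ runs over the
chains of type $\w$ and the statistics are summed over the steps. The
\textit{profile} of $C$ is the family of numbers $|A_\alpha\cap\delta|$. The
integer $N''(C)$ depends only on the profile, and it is divisible by $d^2$ if $C$
is $d$-symmetric. Since $\xi^{d^2}=1$, it suffices to prove that, for each
profile, $\sum_C\xi^{N'(C)}$ is the number of $d$-symmetric chains with that
profile.

Both quantities are products over the packets. Consider a packet on which $\blam$
equals $\mu^d=(\mu,\dots,\mu)$. The corresponding factor of $\sum_Cv^{N'(C)}$ is
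the coefficient of $\mu^d$ in a product of divided powers $F_c^{(k)}$ applied to
$\emptyset$, in the Fock space of level $d$ for $U_v(\mathfrak{sl}_\infty)$ with
equal charges. Here $c\in\Z$ is a content, and we may take the charges to be $0$.
Write this product as $F_c^{(k)}x$, and argue by induction on the number of
factors.

Both quantities vanish unless $k\le d$, the weights match, and $\mu$ has a
removable node of content $c$. Let $\rho$ be obtained from $\mu$ by removing this
node. If $k=d$ then the coefficient is that of $\rho^d$ in $x$, and induction
applies.

Suppose that $0<k<d$, so that there is no $d$-symmetric chain. The vector $x$
lies in the irreducible module generated by $\emptyset$, whose highest weight is
$d$ times the fundamental weight $\varpi_0$. Regard weights as sequences indexed
by $\Z$, by adding the Maya diagrams of the components. The weight of $\rho^d$ has
all entries equal to $0$ or $d$. The weight of $x$ is obtained from it by
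replacing two entries $d,0$ with $k,d-k$. So the weight of $x$ is conjugate under
the Weyl group to $d\varpi_0-(d-k)\alpha_0$, and its weight space has
dimension~$1$. This weight space contains $F_c^{(d-k)}\rho^d$, whose non-zero
coefficients are powers of $v$. Hence $x\in\cA F_c^{(d-k)}\rho^d$, and
$F_c^{(k)}x$ is divisible by the quantum binomial coefficient $\qbin dk$. This
vanishes at $v=\xi$, because $\xi^2$ has order~$d$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{B}]
Let $z\in\mu_p$ have order $d$. Let $M$ be the $\Z/p$-graded module whose
component of degree $a$ is the component of $\overline S$ of degree $a$ modulo
$p_\blam$. Then $M^0$ is a reduction of $S^\blam_0$. If $d\nmid p_\blam$ then
$\dim_zM_\w=0$. If $d\mid p_\blam$ then Propositions~\ref{twistedS}
and~\ref{Fock}, together with Theorem~\ref{cat}, give
$$\dim_zM_\w=\frac p{p_\blam}c^d_\w(\blam)
=\frac p{p_\blam}\sum_Dd_{\blam D}(\sqrt z)\ch_\w(D;\sqrt z).$$
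On the other hand, by Lemma~\ref{twisted}(b) and Proposition~\ref{twistedD},
$$\dim_zM_\w=\sum_{D:\ d\mid p_D}\frac p{p_D}
\Bigl(\sum_b[S^\blam_0:D_b]z^b\Bigr)\ch_\w(D;\sqrt z).$$
By Corollary~\ref{indep} we may compare coefficients. This shows that
$d_{\blam D}(\sqrt z)=0$ if $d\mid p_\blam$ and $d\nmid p_D$. For $z\in\mu_{p_D}$
it gives
$$\sum_{b\in\Z/p_D}[S^\blam_0:D_b]z^b=
\begin{cases}\dfrac{p_D}{p_\blam}\,d_{\blam D}(\sqrt z),&\text{if }z^{p_\blam}=1,\\[4pt]
0,&\text{otherwise.}\end{cases}$$
Fourier inversion yields the formula when $a=0$. Conjugation by $T_0$ shifts both
labels equally, so $[S^\blam_a:D_b]=[S^\blam_0:D_{b-a}]$.
\end{proof}

\begin{Remark}
Consider the map which sets $v=\sqrt z$ and keeps only the $\mu_d$-fixed
multipartitions. By Proposition~\ref{Fock}, it acts on monomials like Lusztig's
quantum Frobenius map~\cite[Chapter~35]{Lu}: it divides the exponents in a
$d$-divisible word by $d$ and kills the other words. The last assertion of
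Theorem~\ref{B} says that this map kills $G(D)$ unless $D$ has the form in
Theorem~\ref{A}(b). By contrast, Baumann~\cite{Bau} showed that the canonical
basis of characteristic zero is not compatible with the quantum Frobenius map.
\end{Remark}

\begin{Remark}\label{tame}
For general $p$, Theorem~\ref{B} applies to the intermediate algebra
$\HH_{r,m,n}$. The central unit $L_1\cdots L_n$ has cyclic degree $n$, so $p_D$
and $p_\blam$ divide $n$. Hence, if $\gcd(p',n)=1$ then all ordinary and modular
simple $\HH_{r,m,n}$-modules stay simple on $\HH_{r,p,n}$. The decomposition
matrix of $\HH_{r,p,n}$ is then obtained by adding the columns in each
$\sigma$-orbit and deleting repeated rows. If $\gcd(p',n)>1$ then further
splitting can occur, and our method does not determine the resulting
multiplicities.
\end{Remark}

\section{Decomposition numbers of the alternating groups}

In this final section we work in setting (S), with $n\ge2$, and prove
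Theorem~\ref{C}. The argument follows Section~5, but the symmetrizers $x_C$ are
no longer homogeneous. We replace them with even idempotents and keep track of
the signs which result.

Let $\cO$ and $F$ be as before. For $i\in\{0,1\}$, let
$$\widehat H_k(i)=\cO\Sym_k\otimes\cO[[x_1-i,\dots,x_k-i]]$$
be the completed degenerate affine Hecke algebra, in which
$s_jx_{j+1}=x_js_j+1$. The power series ring is also the completion at the ideal
generated by the $x_j^2-i$ and the maximal ideal of $\cO$. So $\widehat H_k(i)$ is
$\Z/2$-graded, with all $s_j$ and $x_j$ odd. Write $h\mapsto h^\#$ for the
automorphism which changes the signs of the odd elements.

Over $K$ this algebra is the completed nil-Hecke algebra, with the generators
\eqref{oddpsi}. This is the affine form of Theorem~\ref{BKR}~\cite{BK1,Rou}.
Translating all the variables is an automorphism of the nil-Hecke algebra. So
$\psi_{w_0}x_1^{k-1}x_2^{k-2}\cdots x_{k-1}$ is a primitive idempotent with the
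same image as $\psi_{w_0}$, and it is even. Lift it to an even idempotent
$e_{i,k}\in\widehat H_k(i)$. Lifting matrix units shows that $e_{i,k}$ has rank
one on every module of dimension $k!$.

For a word $\w$, let $e_\w\in\cO\Sym_n$ be the product of the lift of $e(\bi_\w)$
with the idempotents $e_{j_\alpha,n_\alpha}$, placed on the blocks of $\w$. Then
$e_\w$ is an even idempotent, and $e_\w M=M_\w$ for every $K\Sym_n$-module $M$.

Chains for a partition $\lambda$ are defined as in Section~5, using residues
modulo~$2$. A chain is \textbf{symmetric} if all of its terms are self-conjugate.
Let $c_\w(\lambda)$ be the number of symmetric chains of type $\w$.

\begin{prop}\label{twistedAlt}
If $\lambda=\lambda'$ then $S^\lambda$ has a $\Z/2$-grading such that
$\dim_{-1}\overline S_\w=c_\w(\lambda)$ for all $\w$, where $\overline S$ is the
reduction of any graded lattice.
\end{prop}

\begin{proof}
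Choose a grading, and let $J$ act by $(-1)^a$ in degree $a$. Then $Jh=h^\#J$, and
$\dim_{-1}\overline S_\w$ is the trace of $J$ on $e_\w S^\lambda$. In Young's
seminormal basis, $J$ sends $v_\ft$ to a multiple of $v_{\ft'}$, where $\ft'$ is
the conjugate tableau. As before, $e_\w S^\lambda$ is the direct sum of the lines
$e_\w S_C$ over the chains $C$ of type $\w$. Only symmetric chains contribute to
the trace. We find their contributions in three steps.

\textit{Step 1.} Call a standard tableau \textit{paired} if it builds $\lambda$
through self-conjugate partitions by moves of two kinds. A move adds either a
node on the main diagonal, or two mirror image nodes with contents $c>0$ and
$-c$, in that order. By Hensel's lemma there is a series
$\eta\in\cO[[x^2-i]]$ with $\eta^2+\eta+x^2=0$. So the unit $\rho_i(x)=1+2\eta$
is a square root of $1-4x^2$. For a paired tableau $\ft$ set
$$R_\ft=\prod\rho_i(c)^{-1}\theta_k,$$
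where the product is over the moves of the second kind, $k$ and $k+1$ are the
entries of the move, and $i\equiv c\pmod2$. The elements
$\theta_k=s_k(x_k-x_{k+1})+1$ are even and satisfy the braid relations. Moreover,
$\theta_kx_j=x_{s_k(j)}\theta_k$ and $\theta_k^2=1-(x_k-x_{k+1})^2$. Hence
$R_\ft v_\ft$ is a multiple of $v_{\ft'}$, and $R_\ft^2v_\ft=v_\ft$. So
$Jv_\ft=\epsilon_\ft R_\ft v_\ft$ for some sign $\epsilon_\ft$.

Any two paired tableaux are connected by exchanges of consecutive moves which are
simultaneously addable. Let the permutation $w$ perform one such exchange on
$\ft$. The contents of the nodes involved differ by at least $2$, so
$\theta_wv_\ft$ is a non-zero multiple of $v_{w\ft}$. The braid relations give
$\theta_wR_\ft=R_{w\ft}\theta_w$, and $\theta_w$ commutes with $J$. Therefore
$\epsilon=\epsilon_\ft$ does not depend on $\ft$.

\textit{Step 2.} Fix $i$ and $k$, with $k$ even if $i=1$, and put
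$a=\lfloor k/2\rfloor$. Let $B=\cO[[c_1-i,\dots,c_a-i]]$, where the $c_j$ are now
indeterminates. Let $P$ be the $\widehat H_k(i)$-module induced from the
$B$-valued character
$$(x_1,\dots,x_k)\mapsto(c_1,-c_1,\dots,c_a,-c_a),$$
with a final entry $0$ when $k$ is odd. It is free of rank $k!$ over $B$. Let
$v_0$ be its generator, and let
$R_0=\prod_{j=1}^a\rho_i(c_j)^{-1}\theta_{2j-1}$. The eigenvalues of $R_0v_0$ are
the negatives of those of $v_0$. So $hv_0\mapsto h^\#R_0v_0$ is a well-defined
$B$-linear involution of $P$, and it commutes with $e_{i,k}$. As $B$ is a domain
and $e_{i,k}P$ has rank one, the involution acts on $e_{i,k}P$ by a sign
$\epsilon(i,k)$. The same sign occurs in every specialization of $P$.

Let $C$ be a symmetric chain of type $\w$. Refine it to a paired tableau $\ft$ in
which a diagonal node always comes last in its step. Then $S_C$ is generated by
$v_\ft$, and it is a tensor product of specializations of the modules $P$, one for
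each step. By Step~1, $\epsilon J$ acts on $S_C$ as the tensor product of their
involutions. Consequently,
\begin{equation}\label{signs}
\dim_{-1}\overline S_\w
=\epsilon\prod_\alpha\epsilon(j_\alpha,n_\alpha)\cdot c_\w(\lambda).
\end{equation}

\textit{Step 3.} Let $\w'$ be obtained from $\w$ by replacing a term $i^{(k+2)}$
with $i^{(k)},i^{(2)}$. Choosing which pair of nodes is added last shows that
$c_{\w'}(\lambda)=(\lfloor k/2\rfloor+1)c_\w(\lambda)$. Also
$h(\w')=h(\w)+2k$ and $\ch_{\w'}=\qbin{k+2}2\ch_\w$, and
$v^{2k}\qbin{k+2}2$ takes the value $\lfloor k/2\rfloor+1$ at $v^2=-1$. So
Theorem~\ref{compare} and Lemma~\ref{twisted}(b) give
$\dim_{-1}\overline S_{\w'}=(\lfloor k/2\rfloor+1)\dim_{-1}\overline S_\w$.

To find the sign in \eqref{signs} when $c_\w(\lambda)\ne0$, we may therefore
assume that all $n_\alpha\le2$. The terms $0^{(1)}$, $0^{(2)}$ and $1^{(2)}$ of
$\w$ then correspond to the diagonal nodes of $\lambda$ and to its pairs of
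mirror image nodes of each residue. So the sign depends only on $\lambda$ and
$J$. Replacing $J$ by $-J$, if necessary, makes it $+1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{C}]
Put $\xi=\sqrt{-1}$. Let $S^\lambda_+$ be the even part of $S^\lambda$ for the
grading in Proposition~\ref{twistedAlt}. By Lemma~\ref{Clifford}, a simple module
$D$ splits on $\Alt_n$ if and only if it is $2$-gradable. In that case let $D_+$
and $D_-$ be the even and odd parts of its normalized grading, and set
$\delta_{\lambda D}=[S^\lambda_+:D_+]-[S^\lambda_+:D_-]$. Set
$\delta_{\lambda D}=0$ if $D$ does not split. By Proposition~\ref{twistedAlt},
Lemma~\ref{twisted}(b) and Theorem~\ref{compare},
$$c_\w(\lambda)=\sum_D\delta_{\lambda D}\,\xi^{h(\w)-h(\w_D)}\ch_\w(D;\xi).$$

Define $\Phi$ on the basis of $V$ by $\Phi(\emptyset)=\emptyset$,
$\Phi(F_0\emptyset)=(1)$ and, for $n\ge2$,
$$\Phi(G(D))=\xi^{-h(\w_D)}\sum_{\lambda=\lambda'}\delta_{\lambda D}\lambda.$$
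Extend it to $V$ by $\Phi(vx)=\xi\Phi(x)$. By Theorem~\ref{cat},
$$\Phi(F_\w\emptyset)=\xi^{-h(\w)}\sum_\lambda c_\w(\lambda)\lambda
=\xi^{-h(\w)}f_{j_N,n_N}\cdots f_{j_1,n_1}\emptyset.$$
If this is non-zero then every block of residue $1$ has even size. Then $4$
divides $g(\bi_\w)$, so $\xi^{-h(\w)}=\xi^{l(\w)}$. This is the required formula
for $\Phi(F_i^{(k)}x)$ when $x$ is a monomial. The monomials span $V$, so the
formula holds for all $x$, and it determines $\Phi$.
\end{proof}

To use Theorem~\ref{C}, one writes $G(D)$ in terms of the ladder monomials of
Lascoux, Leclerc and Thibon~\cite{LLT}. Given the graded decomposition matrix of
$\Sym_n$, this is a unitriangular change of basis. For example,
$G(D^{(4,3,1)})=F_1^{(2)}F_0^{(3)}F_1^{(2)}F_0\emptyset$, and $\Phi$ sends it to
$\sqrt{-1}\,\bigl((4,2,1,1)+(3,3,2)\bigr)$. This agrees with the fact that the
split characters of $\Alt_8$, of degrees $45$ and $21$, each contain exactly one
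of the two simple modules of dimension~$20$.

\end{document}
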